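\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\HN}{\mathcal H^{n-1}}
\DeclareMathOperator{\osc}{osc}

\title{An elementary proof of the continuity of\\ weakly monotone Orlicz-Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly monotone functions are Sobolev functions that obey a weak maximum and minimum principle. M.Carozza and A.Cianchi proved that those in an Orlicz-Sobolev space $W^{1,A}_{\rm loc}$ are continuous, with an explicit modulus, under a single integral condition on an auxiliary Young function $A_{n-1}$. We give a short, self-contained proof of their theorem, in full generality. It rests on the observation that $A_{n-1}$ takes the place of $A$ in Jensen's inequality when the weight $\sin^{n-2}\theta$ of spherical coordinates is inserted on the right-hand side. No rearrangements, embedding theorems or compactness theorems are used.
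\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega$ be an open set in $\rn$, $n\ge 2$. Following Manfredi \cite{M}, we say that $u\in W^{1,1}_{\rm loc}(\Omega)$ is weakly monotone if the implication
\begin{equation}\label{wm}
(u-M)_+-(m-u)_+\in W^{1,1}_0(\Omega')
\quad\Longrightarrow\quad
m\le u\le M\ \text{ a.e. in }\Omega'
\end{equation}
holds for all open sets $\Omega'\subset\subset\Omega$ and all real numbers $m\le M$. The notion arose in the regularity theory of maps of finite distortion.

It was shown in \cite{M} that weakly monotone functions in $W^{1,n}_{\rm loc}(\Omega)$ are continuous. Somewhat larger Orlicz-Sobolev spaces $W^{1,A}_{\rm loc}(\Omega)$ were treated in \cite{IKO,IM,KKMOZ}. By \cite[Proposition 2.7]{KKMOZ}, continuity persists if
\begin{equation}\label{old}
\int^\infty\frac{A(t)}{t^{n+1}}\,dt=\infty
\end{equation}
and $A(t)/t^q$ is increasing for some $q>n-1$. Carozza and Cianchi \cite[Theorem 3.7]{CC2} replaced these two hypotheses by the weaker requirement
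\begin{equation}\label{cond}
\int^\infty\frac{A_{n-1}(t)}{t^{n+1}}\,dt=\infty,
\end{equation}
where $A_{n-1}$ is the function recalled in Section \ref{main}, and obtained a modulus of continuity that depends only on $A$ and $n$.

Their proof has three substantial ingredients. Two are quoted: a sharp Orlicz-Poincar\'e inequality on spheres \cite[Theorem 4.1]{CC1}, and an approximate maximum principle for mollified weakly monotone functions \cite[Lemma 7.4.1]{IM}. The third is the convergence of the Orlicz energies of the mollifications \cite[Lemma 4.1]{CC2}, which is derived from rearrangement inequalities of Hardy-Littlewood, O'Neil and Alvino-Lions-Trombetti, and from Vitali's theorem. These are combined through four successive passages to the limit and the Ascoli-Arzel\`a theorem. Henao and Stroffolini \cite{HS} adapted the oscillation estimate to pseudomonotone functions, again relying on \cite[Theorem 4.1]{CC1}. A continuity criterion in terms of the decreasing rearrangement of the gradient, with applications to Orlicz and Lorentz spaces, is given in \cite{CC3}.\footnote{Our description of \cite{CC3} is based on its abstract, and that of \cite{CC1} on its use in \cite{CC2,HS}.}

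The present paper proves the theorem of Carozza and Cianchi without appealing to any of these results. The starting point is the one-dimensional inequality
\[
A_{n-1}\bigg(\frac1\pi\int_0^\pi g(\theta)\,d\theta\bigg)
\le\frac1\pi\int_0^\pi A(g(\theta))\sin^{n-2}\theta\,d\theta ,
\]
which follows from Young's inequality and a change of variable. Applied along the meridians of a sphere, it gives the Poincar\'e inequality at once, with constant $\pi$ in every dimension. A second simplification is that we mollify the energy density $A(|\nabla u|)$ along with $u$. The passage from smooth to weakly monotone functions then takes place in $W^{1,1}$, and needs only the convergence of two spherical averages. Finally, continuity and its modulus are read off together from the resulting estimate.

Several of the ideas involved are classical. Integrating an oscillation estimate over concentric spheres goes back to Lebesgue \cite{L} and Gehring \cite{G}, and is also the plan of \cite{M,IM,KKMOZ,CC2}; a concise account in $W^{1,n}$ is in \cite[Section 2]{GHP}. Averaging over the geodesics that issue from a point is the usual route to Morrey's inequality, see \cite[Lemma 7.16]{GT}. Orlicz duality against a singular power is the mechanism behind the $L^\infty$ embeddings of Talenti \cite{T} and Cianchi \cite{C}. Our truncation step is a variant of a standard one for $W^{1,p}$, $p>n-1$, see \cite[Lemma 2.2]{KO}; the uniform convergence on spheres used there is not needed here. Our contribution is the proof assembled from these ideas. The results themselves are those of \cite{CC1,CC2}, apart from the form of the constants.

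\section{Orlicz and Orlicz-Sobolev spaces}\label{spaces}

By a Young function we mean a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not constant on $(0,\infty)$. It is non-decreasing, and tends to $0$ at $0$ and to $\infty$ at $\infty$. The conjugate of a function $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ is
\[
\widetilde\Phi(t)=\sup_{s\ge0}\,\big(st-\Phi(s)\big)\qquad\text{for }t\ge0 .
\]
It vanishes at $0$, and is convex, non-decreasing and left-continuous. Young's inequality $st\le A(s)+\widetilde A(t)$ is immediate from the definition.

The Orlicz space $L^A(E)$ consists of the measurable functions $f$ on $E$ for which
\[
\|f\|_{L^A(E)}=\inf\Big\{N>0:\int_EA(|f|/N)\,dx\le1\Big\}<\infty .
\]
A weakly differentiable function $u$ belongs to $W^{1,A}_{\rm loc}(\Omega)$ if $u$ and $|\nabla u|$ are in $L^A(\Omega')$ for every open set $\Omega'\subset\subset\Omega$.

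Besides mollification, we need one standard fact on Sobolev functions in an open set $U$:
\begin{equation}\label{trunc}
\text{if $v_k\to v$ in $W^{1,1}(U)$, then $(v_k)_+\to v_+$ in $W^{1,1}(U)$.}
\end{equation}
Indeed, $\nabla v_+=\chi_{\{v>0\}}\nabla v$, and $\nabla v=0$ a.e. in $\{v=0\}$ \cite[Lemmas 7.6 and 7.7]{GT}. Hence
\[
|\nabla (v_k)_+-\nabla v_+|\le|\nabla v_k-\nabla v|+|\chi_{\{v_k>0\}}-\chi_{\{v>0\}}|\,|\nabla v|,
\]
and dominated convergence applies to the last term along any a.e. convergent subsequence of $\{v_k\}$.

We write $B_r(z)$ for the open ball with center $z$ and radius $r$, and $S_r(z)$ for its boundary. Averages are denoted by $\fint$, and $v_S=\fint_Sv\,d\HN$ if $S$ is a sphere. Finally, $\osc_Uu=\operatorname{ess\,sup}_Uu-\operatorname{ess\,inf}_Uu\in[0,\infty]$.

\section{Main results}\label{main}

Given a Young function $A$, define, as in \cite{CC2},
\begin{equation}\label{An}
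A_{n-1}=\begin{cases}A&\text{if }n=2,\\ \widetilde D&\text{if }n\ge3,\end{cases}
\qquad\text{where}\qquad
D(\lambda)=\lambda^{\frac{n-1}{n-2}}\int_\lambda^\infty\frac{\widetilde A(r)}{r^{1+\frac{n-1}{n-2}}}\,dr
\end{equation}
for $\lambda>0$, and $D(0)=0$. We set $A_{n-1}(\infty)=\lim_{t\to\infty}A_{n-1}(t)$. The integral in \eqref{An} is allowed to diverge. If it does so for every $\lambda>0$, then $A_{n-1}=0$ and \eqref{cond} fails.

The first statement is the basic oscillation estimate of \cite[Section 4]{CC2}, here with an absolute constant.

\begin{theorem}\label{oscthm}
Let $n\ge2$ and let $A$ be a Young function. Assume that $u$ is weakly monotone in $\Omega$, that $A(|\nabla u|)\in L^1_{\rm loc}(\Omega)$, and that $B_R(z)\subset\subset\Omega$. Then
\begin{equation}\label{osc}
A_{n-1}\bigg(\frac{\osc_{B_t(z)}u}{2\pi t}\bigg)\le\fint_{S_t(z)}A(|\nabla u|)\,d\HN
\qquad\text{for a.e. }t\in(0,R).
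\end{equation}
\end{theorem}

To define the modulus of continuity, we adopt the convention of \cite{CC2} that $A$ has been normalized near zero so that
\begin{equation}\label{zero}
\int_0\frac{A_{n-1}(t)}{t^{n+1}}\,dt<\infty .
\end{equation}
This is no restriction, by Remark \ref{normalize} below. For $s,r>0$, put
\begin{equation}\label{omega}
G(s)=s^n\int_0^s\frac{A_{n-1}(\tau)}{\tau^{n+1}}\,d\tau
\qquad\text{and}\qquad
\omega(r)=r\,G^{-1}(r^{-n}),
\end{equation}
where $G^{-1}(y)=\sup\{s>0:G(s)\le y\}$, and let $\omega(0)=0$. The function $G$ is called $B$ in \cite{CC2}. We write $u\in C^{\omega(\cdot)}_{\rm loc}(\Omega)$ if each point of $\Omega$ has a neighborhood in which $|u(x)-u(y)|\le C\omega(|x-y|)$ for some constant $C$.

The main theorem reads as follows.

\begin{theorem}[Carozza-Cianchi]\label{mainthm}
Let $n\ge2$, and let $A$ be a Young function satisfying \eqref{cond}, normalized as in \eqref{zero}. Then every weakly monotone function $u\in W^{1,A}_{\rm loc}(\Omega)$ has a continuous representative $\widehat u$, and $\widehat u\in C^{\omega(\cdot)}_{\rm loc}(\Omega)$. More precisely, if $B_{2R}(x_0)\subset\subset\Omega$, then
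\begin{equation}\label{est}
|\widehat u(x)-\widehat u(y)|\le C\,\|\nabla u\|_{L^A(B_{2R}(x_0))}\,\omega(|x-y|)
\end{equation}
for all $x,y\in B_R(x_0)$ with $|x-y|\le r_0$, where $C=C(n)$ and $r_0=r_0(A,n,R)>0$.
\end{theorem}

\begin{remark}\label{normalize}
Suppose that two Young functions satisfy $A\le\overline A+c$ and $\overline A\le A+c$ for some constant $c$, as happens when $A$ is modified near zero. They define the same local Orlicz-Sobolev space. The two inequalities pass to their conjugates, then to the corresponding functions $D$, and then to $A_{n-1}$ and $\overline A_{n-1}$. So \eqref{cond} holds for both or for neither. The choice $\overline A=(A-1)_+$ always achieves \eqref{zero}: this function vanishes near zero, and $\overline A_{n-1}\le\overline A$ by Lemma \ref{jensen} below, applied with $g$ constant.
\end{remark}

\section{Proofs of the main results}\label{proofs}

We begin with the weighted Jensen inequality. It is the only step of this section where formula \eqref{An} is used.

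\begin{lemma}\label{jensen}
Let $n\ge2$, let $A$ be a Young function, and let $g:[0,\pi]\to[0,\infty)$ be continuous. Then
\begin{equation}\label{wj}
A_{n-1}\bigg(\frac1\pi\int_0^\pi g\,d\theta\bigg)\le\frac1\pi\int_0^\pi A(g)\sin^{n-2}\theta\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
If $n=2$, this is Jensen's inequality. If $n\ge3$, let $w(\theta)=\big(\frac2\pi\min\{\theta,\pi-\theta\}\big)^{n-2}$, so that $0<w(\theta)\le\sin^{n-2}\theta$ in $(0,\pi)$. For $\lambda>0$, Young's inequality for the numbers $g$ and $\lambda/w$ gives
\[
\lambda g\le wA(g)+w\widetilde A(\lambda/w).
\]
By the substitutions $s=2\theta/\pi$ and $r=\lambda s^{2-n}$, the mean of the last term over $(0,\pi)$ is
\[
\frac2\pi\int_0^{\pi/2}w\widetilde A(\lambda/w)\,d\theta
=\int_0^1s^{n-2}\widetilde A(\lambda s^{2-n})\,ds
=\frac{D(\lambda)}{n-2}\le D(\lambda).
\]
Thus $\frac\lambda\pi\int_0^\pi g\,d\theta-D(\lambda)$ does not exceed the right-hand side of \eqref{wj}; this is trivially true also when $D(\lambda)=\infty$ or $\lambda=0$. Take the supremum over $\lambda$.
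\end{proof}

Integration along meridians turns \eqref{wj} into the Poincar\'e inequality on spheres.

\begin{lemma}\label{sphere}
Let $n$ and $A$ be as above, and let $v$ be of class $C^1$ near a sphere $S\subset\rn$ of radius $t$. Then
\[
A_{n-1}\bigg(\frac{|v(x)-v_S|}{\pi t}\bigg)\le\fint_SA(|\nabla v|)\,d\HN
\qquad\text{for every }x\in S.
\]
\end{lemma}

\begin{proof}
Let $S$ be centered at $0$, and take $x$ as its north pole. The equator is $\Sigma=\{\xi\in S:\xi\cdot x=0\}$, a pair of points if $n=2$. The meridians $\gamma_\xi(\theta)=x\cos\theta+\xi\sin\theta$, with $\xi\in\Sigma$ and $\theta\in[0,\pi]$, have speed $t$. In these coordinates, the average of a function $\phi$ over $S$ is
\begin{equation}\label{polar}
\phi_S=\frac1\kappa\int_0^\pi\bigg(\fint_\Sigma\phi(\gamma_\xi(\theta))\,d\xi\bigg)\sin^{n-2}\theta\,d\theta,
\qquad\kappa=\int_0^\pi\sin^{n-2}\theta\,d\theta\le\pi .
\end{equation}
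For every $\theta_0\in[0,\pi]$ and $\xi\in\Sigma$,
\[
|v(x)-v(\gamma_\xi(\theta_0))|\le t\int_0^\pi|\nabla v(\gamma_\xi(\theta))|\,d\theta .
\]
The right-hand side is independent of $\theta_0$. Averaging in $(\theta_0,\xi)$ as in \eqref{polar} therefore gives
\[
|v(x)-v_S|\le t\int_0^\pi g\,d\theta,
\qquad\text{where}\quad g(\theta)=\fint_\Sigma|\nabla v(\gamma_\xi(\theta))|\,d\xi .
\]
By Lemma \ref{jensen}, Jensen's inequality on $\Sigma$, and \eqref{polar},
\[
A_{n-1}\bigg(\frac{|v(x)-v_S|}{\pi t}\bigg)
\le\frac1\pi\int_0^\pi A(g)\sin^{n-2}\theta\,d\theta
\le\frac\kappa\pi\fint_SA(|\nabla v|)\,d\HN . \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{oscthm}]
We omit the center $z$ from the notation. Put $f=A(|\nabla u|)$, and let $u_k=u*\varrho_k$ and $f_k=f*\varrho_k$, where $\varrho_k$ are standard mollifiers. By Jensen's inequality,
\begin{equation}\label{moll}
A(|\nabla u_k|)\le A(|\nabla u|*\varrho_k)\le f_k\qquad\text{in }B_R .
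\end{equation}
Moreover, $u_k\to u$ in $W^{1,1}(B_R)$ and $f_k\to f$ in $L^1(B_R)$. By Fubini's theorem we may pass to a subsequence such that $u_k\to u$ and $f_k\to f$ in $L^1(S_t)$ for a.e. $t\in(0,R)$. Fix such a $t$. Then $c_k=(u_k)_{S_t}$ converges to $c=u_{S_t}$, and $(f_k)_{S_t}$ converges to $f_{S_t}$.

Suppose that \eqref{osc} fails at $t$. Since $A_{n-1}$ is left-continuous, there is $L>0$ such that
\[
2L<\osc_{B_t}u\qquad\text{and}\qquad f_{S_t}<A_{n-1}\Big(\frac L{\pi t}\Big).
\]
For large $k$ the second inequality also holds for $f_k$, so Lemma \ref{sphere} and \eqref{moll} give $|u_k-c_k|<L$ on $S_t$. Hence the Lipschitz function
\[
(u_k-c_k-L)_+-(c_k-L-u_k)_+
\]
vanishes near $S_t$, and belongs to $W^{1,1}_0(B_t)$. By \eqref{trunc}, so does $(u-c-L)_+-(c-L-u)_+$. Weak monotonicity now yields $|u-c|\le L$ a.e. in $B_t$, which contradicts $2L<\osc_{B_t}u$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainthm}]
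The function $G$ is non-decreasing, $G(s)\to0$ as $s\to0^+$ by \eqref{zero}, and $G(s)/s^n\to\infty$ as $s\to\infty$ by \eqref{cond}. Thus $0<\omega(r)<\infty$ for $r>0$. Given $\varepsilon>0$, for all small $r$ we have $G(\varepsilon/r)>r^{-n}$, and hence $\omega(r)\le\varepsilon$. So $\omega(r)\to0$ as $r\to0^+$, and we can choose $r_0=r_0(A,n,R)\in(0,R)$ such that
\begin{equation}\label{r0}
R^nG\big(2\omega(r)/R\big)\le\tfrac12\qquad\text{for }0<r\le r_0 .
\end{equation}

Let $\sigma$ be the area of the unit sphere, let $K=\max\{1,2/\sigma\}$, and take any $N>\|\nabla u\|_{L^A(B_{2R}(x_0))}$. The function $v=u/(KN)$ is weakly monotone in $B_{2R}(x_0)$, and $\int_{B_{2R}(x_0)}A(|\nabla v|)\,dx\le1/K\le\sigma/2$ by convexity. We claim that
\begin{equation}\label{claim}
\osc_{B_r(z)}v\le4\pi\,\omega(r)\qquad\text{for }z\in B_R(x_0)\text{ and }0<r\le r_0 .
\end{equation}
Suppose not, and put $\ell=2\omega(r)$. Then $\osc_{B_t(z)}v>2\pi\ell$ for all $t\in(r,R)$. Apply \eqref{osc} to $v$, multiply by $t^{n-1}$ and integrate, to obtain
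\[
\int_r^RA_{n-1}(\ell/t)\,t^{n-1}\,dt\le\frac1\sigma\int_{B_R(z)}A(|\nabla v|)\,dx\le\frac12 .
\]
Since $\ell/r>G^{-1}(r^{-n})$, the substitution $\tau=\ell/t$ in \eqref{omega}, together with \eqref{r0}, gives
\[
1<r^nG(\ell/r)=\int_r^RA_{n-1}(\ell/t)\,t^{n-1}\,dt+R^nG(\ell/R)\le1 .
\]
This contradiction proves \eqref{claim}.

Finally, set $\widehat u(x)=\limsup_{\rho\to0^+}\fint_{B_\rho(x)}u\,dy$ for $x\in\Omega$. Then $\widehat u=u$ a.e., and in any open ball the values of $\widehat u$ lie between the essential infimum and the essential supremum of $u$ in that ball. If $x,y\in B_R(x_0)$ and $0<|x-y|\le r_0$, then \eqref{claim} with $z=(x+y)/2$ and $r=|x-y|$ shows that $\widehat u(x)$ and $\widehat u(y)$ are finite, and
\[
|\widehat u(x)-\widehat u(y)|\le4\pi KN\,\omega(|x-y|).
\]
This proves \eqref{est} with $C=4\pi K$. Since $x_0\in\Omega$ is arbitrary and $\omega(r)\to0$ as $r\to0^+$, the function $\widehat u$ is continuous and belongs to $C^{\omega(\cdot)}_{\rm loc}(\Omega)$.
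\end{proof}

\section{Examples}\label{examples}

The following two examples, both known, show how the earlier results are contained in Theorem \ref{mainthm}. They play no role in its proof.

\begin{example}\label{ex1}
If $n=2$, conditions \eqref{old} and \eqref{cond} coincide. Let $n\ge3$, and suppose that $A(t)/t^q$ is non-decreasing for some $q>n-1$. Put $q'=q/(q-1)$. Substituting $t=s^{q'-1}\tau$ in $\widetilde A(s\lambda)=\sup_t(s\lambda t-A(t))$ shows that $\widetilde A(s\lambda)\le s^{q'}\widetilde A(\lambda)$ for $s\ge1$. Therefore
\[
D(\lambda)=\int_1^\infty\frac{\widetilde A(s\lambda)}{s^{1+\frac{n-1}{n-2}}}\,ds\le c\,\widetilde A(\lambda),
\qquad c=\Big(\frac{n-1}{n-2}-q'\Big)^{-1}.
\]
Taking conjugates, and using Lemma \ref{jensen} with $g$ constant, we get $cA(t/c)\le A_{n-1}(t)\le A(t)$. So \eqref{old} and \eqref{cond} are again equivalent, and the criterion of \cite{KKMOZ} follows.
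\end{example}

\begin{example}
Let $A(t)=t^n\log^\alpha(b+t)$, where $\alpha\ge-1$, and $b>1$ is so large that $A$ is convex and $A(t)/t^{n-1/2}$ is increasing. By Example \ref{ex1} and Remark \ref{normalize}, $A_{n-1}(t)$ is comparable to $t^n\log^\alpha t$ for large $t$, both before and after the normalization \eqref{zero}. For large $s$, the function $G(s)$ is then comparable to $s^n\log^{\alpha+1}s$ if $\alpha>-1$, and to $s^n\log\log s$ if $\alpha=-1$. Hence, for small $r$, the modulus $\omega(r)$ is comparable to
\[
\big(\log\tfrac1r\big)^{-\frac{\alpha+1}n}\quad\text{if }\alpha>-1,
\qquad\qquad
\big(\log\log\tfrac1r\big)^{-\frac1n}\quad\text{if }\alpha=-1,
\]
in agreement with \cite[Example 5.1]{CC2}.
\end{example}

\end{document}
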